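\documentclass[reqno]{amsart}

\usepackage{amsthm,amssymb,bm,fullpage}

\numberwithin{equation}{section}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{proposition}{Proposition}

\newcommand{\Z}{\mathbb Z}
\newcommand{\T}{\mathbb T}
\newcommand{\bv}{\mathbf v}
\newcommand{\bt}{\mathbf t}
\newcommand{\br}{\mathbf r}
\newcommand{\bn}{\mathbf n}
\newcommand{\al}{\bm\alpha}
\newcommand{\be}{\bm\beta}
\newcommand{\bth}{\bm\theta}
\newcommand{\op}{\mathrm{op}}
\DeclareMathOperator{\ord}{ord}

\begin{document}

\title{Sums of powers of almost equal primes at the square-root threshold}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Fix $k\ge2$ and $s\ge k^2+k+1$, and put $x=(n/s)^{1/k}$. We show that, with $O(N^{1-1/(12k)})$ exceptions, every $n\le N$ that meets Hua's congruence condition is a sum $p_1^k+\dots+p_s^k$ with primes $p_j=x+O(\sqrt x)$. On the Generalized Riemann Hypothesis there are no large exceptions once $\sqrt x$ is replaced by $\sqrt x\log x$. The exponent $1/2$ is optimal. When also $s\ge 10k+2$, we determine the least possible value of $\max_j|p_j-x|$ asymptotically for almost all $n$. In the earlier work of Salmensuu, the number of summands had to tend to infinity as the exponent approached $1/2$.
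\end{abstract}

\maketitle

\section{Introduction}

Hua \cite{hua} proved that when $s>2^k$, the equation
\begin{equation}\label{eq:WG}
n=p_1^k+\dots+p_s^k
\end{equation}
is soluble in primes for every large $n$ in the class
\[ \mathcal H_{k,s}=\{n\in\mathbb N: n\equiv s \pmod{K(k)}\}. \]
Here
\[
K(k)=\prod_{(p-1)\mid k}p^{\gamma(k,p)},\qquad
\gamma(k,p)=\begin{cases}2+\ord_pk&\text{if $p=2$ and $k$ is even},\\ 1+\ord_pk&\text{otherwise},\end{cases}
\]
so that $u^k\equiv1\pmod{K(k)}$ whenever $(u,K(k))=1$. Our subject is how close together the primes in \eqref{eq:WG} can be taken. Write $x=(n/s)^{1/k}$, and let $H^*(n)$ be the least $H$ for which \eqref{eq:WG} has a solution with
\[ |p_j-x|\le H\qquad(1\le j\le s). \]
Let $\theta_{k,s}$ be the infimum of those $\theta$ for which $H^*(n)\le x^\theta$ for all large $n\in\mathcal H_{k,s}$.

An argument of Wright \cite{wright} shows that $\theta_{k,s}\ge1/2$. For integer variables, Daemen \cite{daemen1,daemen2} proved that $\sqrt x$ is the true threshold. For primes and $k\ge4$, Wei and Wooley \cite{ww} obtained $\theta_{k,s}\le5/6$ when $s>2k(k-1)$. Huang \cite{huang} lowered the exponent to $19/24$, and Kumchev and Liu \cite{kl} reached $31/40$ for all $k\ge2$ and $s\ge k^2+k+1$. Matom\"aki and Shao \cite{ms} obtained $2/3$ for $s\ge k^2+k+3$.

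The work closest to ours is that of Salmensuu \cite{sal}. Suppose that the intervals of length about $x^\theta$ near $x$ contain a proportion $\alpha$ of the expected number of primes in each progression of small modulus. He showed that $H^*(n)\le x^\theta$, provided that
\begin{equation}\label{eq:sal}
s>\max\Big(\frac2{\alpha(2\theta-1)},\ \frac{k+2}{\alpha\theta},\ k^2+k\Big).
\end{equation}
This gives $\theta_{k,s}\le21/40$ for large $s$. However, even perfect information about primes does not give $\theta_{k,s}=1/2$ through \eqref{eq:sal} for any $s$. The same restriction appears in his result for almost all $n$ \cite[Remark 3]{sal}, and it is suggested in \cite[Remark 1]{sal} that the growth of $s$ as $\theta\to1/2$ is to be expected. We show that $k^2+k+1$ primes suffice at the threshold itself.

\begin{theorem}\label{thm:main}
Let $k\ge2$ and $s\ge k^2+k+1$. There is a constant $C=C(k,s)$ with the following properties.
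\begin{itemize}
\item[(i)] One has $H^*(n)\le C\sqrt x$ for all but $O(N^{1-1/(12k)})$ of the integers $n\in\mathcal H_{k,s}$ with $n\le N$.
\item[(ii)] On the Generalized Riemann Hypothesis, $H^*(n)\le C\sqrt x\log x$ for all large $n\in\mathcal H_{k,s}$, and hence $\theta_{k,s}=1/2$.
\end{itemize}
\end{theorem}

We can also find the size of $H^*(n)$. It is governed by Hua's modulus for the exponent $k-1$. With $\{\cdot\}$ denoting the fractional part, put
\[
\rho(n)=\Big\{\frac{sx-n}{K(k-1)}\Big\},\qquad c_{k,s}=\Big(\frac{K(k-1)}{(k-1)\lfloor s/2\rfloor}\Big)^{1/2}.
\]

\begin{theorem}\label{thm:sharp}
Let $k\ge2$, $s\ge\max(k^2+k+1,10k+2)$ and $\eta>0$. For all but $O(N^{1-1/(12k)})$ of the integers $n\in\mathcal H_{k,s}$ with $n\le N$, one has $H^*(n)\le(c_{k,s}+\eta)\sqrt x$, and also
\[ \big|H^*(n)-c_{k,s}\sqrt{\rho(n)x}\,\big|\le\eta\sqrt x\qquad\text{if }\rho(n)\ge\eta. \]
For each $c>0$, the integers with $H^*(n)\le c\sqrt x$ have relative density $\min(1,c^2/c_{k,s}^2)$ in $\mathcal H_{k,s}$.
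\end{theorem}

The condition $s\ge10k+2$ is redundant when $k\ge10$. For almost primes, the threshold is reached unconditionally and without exceptions.

\begin{theorem}\label{thm:P4}
Let $k\ge2$ and $s\ge k^2+k+1$. Every large $n\in\mathcal H_{k,s}$ is a sum $m_1^k+\dots+m_s^k$ in which $|m_j-x|\le C(k,s)\sqrt x$ and each $m_j$ is a product of at most four primes, all exceeding $x^{0.21}$. If also $s\ge10k+2$, then any $C>c_{k,s}$ is admissible and no $C<c_{k,s}$ is.
\end{theorem}

All three results come from the following criterion, which is unconditional and applies to an individual $n$.

\begin{theorem}\label{thm:crit}
Let $k\ge2$, $s\ge k^2+k+1$ and $\eta>0$. There are constants $C_0=C_0(k,s)$ and $Q=Q(k,s,\eta)$ for which the following holds. Let $n\in\mathcal H_{k,s}$, $n\ge Q$, $H\le x^{1-\eta}$ and $H^\eta\le z\le H^{1/2-\eta}$. Let $\mathcal A$ be a set of integers with no prime factor $p\le z$, such that
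\begin{equation}\label{eq:dens}
\#\{m\in\mathcal A\cap J: m\equiv b\!\!\pmod q\}\ge\Big(\frac1s+\eta\Big)\frac{|J|}{\phi(q)\log z}
\end{equation}
whenever $q\le Q$, $(b,q)=1$, and $J\subseteq[x-H,x+H]$ is an interval with $|J|\ge H/Q$. Suppose that either
\begin{itemize}
\item[(a)] $H\ge C_0\sqrt x$; or
\item[(b)] $s\ge10k+2$, and $H^2\ge(1+\eta)c_{k,s}^2ux$ for some real $u\ge\eta$ with $\{u\}=\rho(n)$.
\end{itemize}
Then $n=m_1^k+\dots+m_s^k$ for some $m_j\in\mathcal A$ with $|m_j-x|\le H$.
\end{theorem}

With the known lower bounds for primes in short intervals, Theorem \ref{thm:crit} gives unconditionally, for every $k\ge2$,
\begin{equation}\label{eq:uncond}
\theta_{k,s}\le\begin{cases}11/20&\text{if }s\ge k^2+k+1,\\ 21/40&\text{if }s\ge\max(k^2+k+1,43).\end{cases}
\end{equation}
In \cite{sal}, the first bound requires $k\ge4$ and the second requires $s>444$.

We do not prove that $\theta_{k,s}=1/2$ unconditionally. That would imply that gaps between consecutive primes up to $x$ are $O(x^{1/2+\epsilon})$, which is open. Theorem \ref{thm:crit} shows that a supply of primes near $x$ is all that is missing. Likewise, reducing the order of magnitude in Theorem \ref{thm:main}(ii) would improve Cram\'er's conditional bound for prime gaps. The power saving in the exceptional sets uses the recently announced zero-free half-plane $\mathrm{Re}\,w>7/8$ for Dirichlet $L$-functions \cite{openai}. Nothing else depends on that result, and without it the exceptional sets are $O(N\exp(-(\log N)^{1/4}))$.

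Like Matom\"aki, Maynard and Shao \cite{mms} and Salmensuu, we combine a sieve majorant with an inequality of Kneser type. This approach descends from Green \cite{green} and from Eberhard, Green and Manners \cite{egm}. At the threshold, however, \eqref{eq:WG} determines $p_1+\dots+p_s$ to within $O(1)$, so the $k$th powers do not behave like a dense subset of an interval. We therefore prescribe all of the first $k$ power sums. We keep the real and $p$-adic geometry of that system intact, and apply Kneser's inequality only along the remaining frequencies. Chow, Prendiville and Vazquez \cite{cpv} also use arithmetic regularity in place of transference for a system of equations.

Three other recent papers are related. The estimates of \cite{mrstt} for almost all short intervals suggest another route to Theorem \ref{thm:main}(i), with a logarithmic saving. Guo \cite{guo} studies special values of $n$ on the Generalized Riemann Hypothesis when $k$ is an odd prime. Bhargava \cite{bhargava} studies sharp transitions for localized solutions of a Diophantine inequality.

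\medskip
{\bf Notation.}
The letter $p$ is reserved for primes, and $\Z_p$ is the ring of $p$-adic integers. Estimates containing $\epsilon$ are asserted for every $\epsilon>0$. Implied constants may depend on $k$, $s$, $\eta$ and $\epsilon$. The functions $\mu,\Lambda,\phi,\tau$ have their usual meanings, $c_q(m)$ is Ramanujan's sum, $e(u)=e^{2\pi iu}$, and $\|u\|$ is the distance from $u$ to $\Z$. We put $\T=\mathbb R/\Z$ and
\[ \kappa=k(k+1)/2,\qquad \bv(h)=(h,h^2,\dots,h^k). \]
For $\al\in\T^k$ and $\be\in\mathbb R^k$, we write
\[ |\al|_H=\max_jH^j\|\alpha_j\|,\qquad |\be|=\max_j|\beta_j|,\qquad \be_H=(\beta_1/H,\dots,\beta_k/H^k). \]
Points of $\T^k$ are \emph{$H$-separated} if $|\al-\al'|_H\ge1$ for any two of them. The denominator of a rational point $\br\in\T^k$ is its order in $\T^k$.

\section{Outline of the proof}\label{sec:outline}

The lower bounds in our theorems come from Wright's argument, refined by one congruence.

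\begin{lemma}\label{lem:wright}
Suppose that $n=m_1^k+\dots+m_s^k$, where $(m_j,K(k-1))=1$ and $|m_j-x|\le H\le x^{2/3}$. Then $H^2\ge(1+o(1))c_{k,s}^2\rho(n)x$ as $n\to\infty$.
\end{lemma}

\begin{proof}
Put $h_j=m_j-x$ and $d=-\sum h_j=sx-\sum m_j$. Expanding the identity $\sum(m_j^k-x^k)=0$, we get
\[ d=(1+o(1))\frac{k-1}{2x}\sum_jh_j^2. \]
Thus $d\ge0$ and $d=o(H)$. Since $m_j^k\equiv m_j\pmod{K(k-1)}$, we have $\sum m_j\equiv n\pmod{K(k-1)}$, and hence $d\ge K(k-1)\rho(n)$.

On the polytope given by $|h_j|\le H$ and $\sum h_j=-d$, the convex function $\sum h_j^2$ is largest at a vertex. There all but at most one of the $h_j$ equal $\pm H$, and when $s$ is odd the remaining one is $-d$. Hence $\sum h_j^2\le(2\lfloor s/2\rfloor+o(1))H^2$, and the lemma follows.
\end{proof}

For the upper bounds we study the system
\begin{equation}\label{eq:HK}
\bv(h_1)+\dots+\bv(h_s)=\bt,\qquad |h_i|\le H,\quad x_0+h_i\in\mathcal A,
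\end{equation}
where $x_0\in\Z$ and $\bt\in\Z^k$. Its local density modulo $q$ is
\[ \mathfrak S_q(\bt)=q^k\phi(q)^{-s}\,\#\Big\{\mathbf b\in((\Z/q\Z)^\times)^s:\ \sum_i\bv(b_i-x_0)\equiv\bt\!\!\pmod q\Big\}. \]
Our main step is the following Hasse principle, which holds in intervals of any power length.

\begin{proposition}\label{prop:HK}
Fix $k\ge2$, $s\ge k^2+k+1$, $0<\eta<1/s$ and $c_0>0$. Consider a sequence of data $(x_0,H,z,\mathcal A,\bt)$ with
\[ H\to\infty,\qquad 2H\le x_0\le H^{1/\eta},\qquad H^\eta\le z\le H^{1/2-\eta}, \]
in which the elements of $\mathcal A$ have no prime factor $p\le z$. Assume that:
\begin{itemize}
\item[(P1)] for any fixed coprime $b,q$ and any fixed interval $J\subseteq[-1,1]$,
\[ \liminf\frac{\log z}H\,\#\{h\in HJ:\ x_0+h\in\mathcal A,\ x_0+h\equiv b\!\!\pmod q\}\ge\Big(\frac1s+\eta\Big)\frac{|J|}{\phi(q)}; \]
\item[(P2)] there are distinct $\xi_1,\dots,\xi_s\in(-1,1)$ such that $\bt_H\to\bm\zeta=\bv(\xi_1)+\dots+\bv(\xi_s)$;
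\item[(P3)] $\mathfrak S_q(\bt)\ge c_0$ for all $q$ and all terms of the sequence.
\end{itemize}
Then, from some point on, \eqref{eq:HK} has at least $cH^{s-\kappa}(\log z)^{-s}$ solutions, where $c>0$ is constant along the sequence.
\end{proposition}

Hypothesis (P3) will be supplied by the next result.

\begin{proposition}\label{prop:local}
Let $k\ge2$ and $s\ge k^2+k+1$. There are $W\in\mathbb N$ and $c_0>0$, depending only on $k$ and $s$, such that for each $n\in\mathcal H_{k,s}$ one can find integers $b_1,\dots,b_s$ with these properties:
\begin{itemize}
\item[(i)] $b_1^k+\dots+b_s^k\equiv n\pmod W$;
\item[(ii)] if $x_0\in\Z$ and $\bt\equiv\sum_i\bv(b_i-x_0)\pmod W$, then $\mathfrak S_q(\bt)\ge c_0$ for all $q$.
\end{itemize}
If $s\ge10k+2$ and $m\equiv n\pmod{K(k-1)}$, one may require in addition that $b_1+\dots+b_s\equiv m\pmod W$.
\end{proposition}

\begin{proof}[Proof of Theorem \ref{thm:crit}]
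We may assume that $\eta<1/s$. Take $C_0=2\sqrt W$. If no $Q$ works, there is a sequence of counterexamples with $Q\to\infty$. Put
\[ K=K(k-1),\qquad B=(k-1)\lfloor s/2\rfloor H^2/x=KH^2/(c_{k,s}^2x). \]

We first choose the value $m$ of $m_1+\dots+m_s$, and we write $d=sx-m$. In case (a) we have $B\ge4W$. We take the $b_i$ from Proposition \ref{prop:local} and choose $m\equiv\sum b_i\pmod W$ with $B/4\le d\le B/2$. In case (b) we let $d$ be the largest element of $Ku+K\Z$ not exceeding $B/(1+\eta)$. Then $d\ge K\eta$ and $d+K>B/(1+\eta)$, so $d\ge\eta B/(1+\eta)^2$. Also $m=sx-d$ is an integer congruent to $n$ modulo $K$, and we take the $b_i$ from the last part of Proposition \ref{prop:local}. In both cases we may pass to a subsequence on which $d/B\to\ell\in(0,1)$.

Choose $\lfloor s/2\rfloor$ distinct numbers in $(0,1)$ with mean square $\ell$. Let $\xi_1,\dots,\xi_s$ consist of these numbers, their negatives, and $0$ if $s$ is odd. Then $\bm\zeta=\sum\bv(\xi_i)$ has $\zeta_1=0$ and $\zeta_2=2\lfloor s/2\rfloor\ell$.

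Put $x_0=\lfloor x\rfloor$. Let $n_0=s$, $n_1=m$, $n_k=n$, and $n_j=\sum_ib_i^j$ for $1<j<k$. The vector $\bt$ with $t_j=\sum_{i=0}^j\binom ji(-x_0)^{j-i}n_i$ satisfies
\begin{equation}\label{eq:t}
\bt\equiv\sum_i\bv(b_i-x_0)\pmod W,\qquad t_1=m-sx_0,\qquad sx_0^k+\sum_{j=1}^k\binom kjx_0^{k-j}t_j=n.
\end{equation}
For $3\le j\le k$, these relations are preserved if we add to $(t_{j-1},t_j)$ an integer multiple of $W\big({-\binom kj},\binom k{j-1}x_0\big)$. Doing so for $j=k,\dots,3$ in turn, and recalling that $H\gg\sqrt x$, we arrange that
\[ t_j=\zeta_jH^j+O(x)=(\zeta_j+o(1))H^j\qquad(3\le j\le k). \]
The last relation in \eqref{eq:t} then gives
\[ t_2=\frac{2x_0d}{k-1}+O(1+H^3/x)=(\zeta_2+o(1))H^2. \]
Finally, $t_1=-d+O(1)=o(H)$.

Thus (P2) and (P3) hold, and (P1) follows from \eqref{eq:dens} because $Q\to\infty$. We apply Proposition \ref{prop:HK} with $H-1$ and $\eta/2$ in place of $H$ and $\eta$. It gives numbers $m_i=x_0+h_i\in\mathcal A$ with $|m_i-x|\le H$, and $\sum m_i^k=n$ by \eqref{eq:t}. This is a contradiction.
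\end{proof}

We now set up the proof of Proposition \ref{prop:HK}. Let $a(h)=\log z$ if $x_0+h\in\mathcal A$, and $a(h)=0$ otherwise. Put
\[ f(\al)=\frac1H\sum_{|h|\le H}a(h)e(\al\cdot\bv(h)),\qquad \mathcal R=H^\kappa\int_{\T^k}f(\al)^se(-\al\cdot\bt)\,d\al. \]
By orthogonality, we must show that $\liminf\mathcal R>0$. The hypotheses do not tell us where $f$ is large, so we define the major and minor arcs by the size of $f$:
\[ \mathfrak M=\{\al\in\T^k:|f(\al)|\ge\delta\},\qquad\mathfrak m=\T^k\setminus\mathfrak M\qquad(0<\delta\le1). \]
In \S\ref{sec:sieve} we introduce a majorant for $a$. In \S\ref{sec:minor} we use it to show, uniformly in $\delta$, that
\begin{equation}\label{eq:cover}
\mathfrak M\text{ is covered by }O(\delta^{-2\kappa-1/2})\text{ boxes }\{\al:|\al-\al_i|_H<1\}.
\end{equation}
We shall also see that $f\ll1$. Since $s\ge2\kappa+1$, dyadic summation then gives
\begin{equation}\label{eq:minor}
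H^\kappa\int_{\T^k}|f|^s\,d\al\ll1,\qquad H^\kappa\int_{\mathfrak m}|f|^s\,d\al\ll\delta^{1/2}.
\end{equation}
In \S\ref{sec:major} we bound the contribution of a neighbourhood of $\mathfrak M$ from below, independently of $\delta$. Proposition \ref{prop:local} is proved in \S\ref{sec:local}, and Theorems \ref{thm:main}--\ref{thm:P4} are deduced in \S\ref{sec:primes}.

\section{The sieve weights}\label{sec:sieve}

We use Selberg's weights as an enveloping sieve, in the manner of Ramar\'e and Ruzsa \cite{rr} and Green and Tao \cite{gtsieve}. Put
\[ G=\sum_{q\le z}\frac{\mu(q)^2}{\phi(q)},\qquad T(m)=\sum_{q\le z}\frac{\mu(q)}{\phi(q)}c_q(m),\qquad \nu(m)=\frac{T(m)^2}G. \]
The function $\nu$ is periodic. Let $\nu_q(b)$ be its mean value on the class $b$ modulo $q$. We need three properties.
\begin{itemize}
\item[(A1)] $0\le a(h)\le\nu(x_0+h)$.
\item[(A2)] $\nu(m)=\sum_{d\mid m}\lambda_d$, where $\lambda_d\ll H^\epsilon$ and $\lambda_d=0$ for $d>z^2$. In particular, $\nu(x_0+h)\ll H^\epsilon$ for $|h|\le H$.
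\item[(A3)] For given $q$, the mean $\nu_q(b)$ depends only on $(b,q)$ and is at most $\tau(q)^2$. If $q$ is fixed and $z\to\infty$, it tends to $q/\phi(q)$ when $(b,q)=1$ and to $0$ otherwise.
\end{itemize}

If $m$ has no prime factor $p\le z$, then $c_q(m)=\mu(q)$ for $q\le z$, so $\nu(m)=G\ge\log z$. This proves (A1). The formula $c_q(m)=\sum_{d\mid(q,m)}d\mu(q/d)$ expresses $T(m)$ as a sum over the divisors $d\le z$ of $m$, with coefficients of modulus at most $Gd/\phi(d)$. Squaring gives (A2).

For (A3), note that when $m\equiv b\pmod q$,
\[ T(m)=\sum_{\substack{l\le z\\(l,q)=1}}\frac{\mu(l)}{\phi(l)}u_lc_l(m),\qquad u_l=\sum_{\substack{d\mid q\\ d\le z/l}}\frac{\mu(d)}{\phi(d)}c_d(b). \]
The functions $c_l$ with $(l,q)=1$ are orthogonal on this class, and $c_l$ has mean square $\phi(l)$. Hence
\[ \nu_q(b)=\frac1G\sum_{\substack{l\le z\\(l,q)=1}}\frac{\mu(l)^2}{\phi(l)}u_l^2. \]
We always have $|u_l|\le\tau(q)$. For $l\le z/q$, the number $u_l$ equals $q/\phi(q)$ if $(b,q)=1$, and $0$ otherwise. Now (A3) follows, because $\sum_{l\le z,\,(l,q)=1}\mu(l)^2/\phi(l)\sim q^{-1}\phi(q)\log z$ for fixed $q$.

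For a rational point $\br\in\T^k$, let $S(\br)$ be the mean value of the periodic function $\nu(m)e(\br\cdot\bv(m-x_0))$. Define $\br'$ by
\begin{equation}\label{eq:shear}
\br\cdot\bv(m-x_0)=\br'\cdot\bv(m)+\br\cdot\bv(-x_0),
\end{equation}
where the left side is expanded by the binomial theorem. The map $\br\mapsto\br'$ is given by a unimodular integer matrix, so it preserves denominators.

\begin{lemma}\label{lem:complete}
One has $\nu(m)=\sum_{q\le z^2}w_qc_q(m)$ with real coefficients $w_q\ll q^{-1+\epsilon}$. If $\br$ has denominator $q$, then $S(\br)\ll q^{-1/k+\epsilon}$.
\end{lemma}

\begin{proof}
By (A2), the expansion holds with $w_q=\sum_{q\mid d}\lambda_d/d$. By (A3) and M\"obius inversion,
\[ \nu_q(b)=\sum_{d\mid(b,q)}\beta_{q,d},\qquad\beta_{q,d}\ll q^\epsilon. \]
Thus $w_q=q^{-1}\sum_{b\bmod q}\nu_q(b)e(-b/q)=\beta_{q,q}/q$.

Similarly, $|S(\br)|\le\sum_{d\mid q}|\beta_{q,d}|d^{-1}|M_d|$, where $M_d$ is the mean over $m$ of $e(\br'\cdot\bv(dm))$. The point $(dr_1',\dots,d^kr_k')$ has denominator at least $q/d^k$. Hua's bound for complete sums \cite[Theorem 7.1]{vaughan} therefore gives $M_d\ll dq^{-1/k+\epsilon}$.
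\end{proof}

\section{The minor arcs}\label{sec:minor}

The aim of this section is \eqref{eq:cover}. For an interval $J\subseteq[-1,1]$, put
\[ g_J(\al)=\frac1H\sum_{h\in HJ}\nu(x_0+h)e(\al\cdot\bv(h)),\qquad I_J(\be)=\int_Je(\be\cdot\bv(u))\,du. \]
We omit the subscript when $J=[-1,1]$. Let $P=H^{\eta/4}$, and let $\mathfrak N$ be the set of points $\br+\be_H$ for which $\br$ has denominator $q\le P$ and $|\be|\le P$.

\begin{proposition}\label{prop:point}
If $\al=\br+\be_H\in\mathfrak N$, then
\begin{equation}\label{eq:gmajor}
g_J(\al)=S(\br)I_J(\be)+O(P^{-2})\ll\big(q(1+|\be|)\big)^{-1/(2k)}.
\end{equation}
There is a $\sigma=\sigma(k,\eta)>0$ such that $g_J(\al)\ll H^{-\sigma}$ for $\al\notin\mathfrak N$.
\end{proposition}

\begin{proposition}\label{prop:gram}
If $\al_1,\dots,\al_R$ are $H$-separated, then the Hermitian matrix $A=(g(\al_i-\al_j))_{i,j\le R}$ satisfies
\[ \|A\|_\op\ll R^{1-1/\kappa+\epsilon}. \]
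\end{proposition}

It is essential that the loss here is $R^\epsilon$ rather than $H^\epsilon$. To deduce \eqref{eq:cover}, note first that $|f|\le g(\mathbf 0)\ll1$. Let $\al_1,\dots,\al_R$ be a maximal $H$-separated subset of $\mathfrak M$. For suitable $c_i$ of modulus $1$, property (A1) and Cauchy's inequality give
\[ (\delta R)^2\le\Big|\sum_ic_if(\al_i)\Big|^2\le\frac{g(\mathbf 0)}H\sum_{|h|\le H}\nu(x_0+h)\Big|\sum_ic_ie(\al_i\cdot\bv(h))\Big|^2\ll R\|A\|_\op. \]
Proposition \ref{prop:gram} now yields $R\ll\delta^{-2\kappa-1/2}$, and \eqref{eq:cover} follows by maximality. This use of a Gram matrix goes back to Bourgain \cite{bourgain}; see also \cite{gtsieve}.

\subsection{Proof of Proposition \ref{prop:point}}

The second assertion is a Type I estimate of the kind found in \cite{ms}. We give a proof, starting from the following form of Weyl's inequality \cite[Proposition 4.3]{gtnil}. If $0<\varrho<1/2$ and $|\sum_{l\le L}e(\al\cdot\bv(l))|\ge\varrho L$, then
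\begin{equation}\label{eq:weyl}
|q\al|_L\ll\varrho^{-O(1)}\quad\text{for some positive integer }q\ll\varrho^{-O(1)}.
\end{equation}
We also need a classical lemma of Vinogradov.

\begin{lemma}\label{lem:vin}
Let $U\ge1$, $0<\varrho\le1$, and suppose that $\omega/\varrho$ is positive and sufficiently small. If $\|\beta u\|\le\omega$ for at least $\varrho U$ integers $u\in[1,U]$, then $\|q\beta\|\ll\omega/(\varrho^2U)$ for some positive integer $q\ll1/\varrho$.
\end{lemma}

\begin{proof}
If $\varrho U\ll1$, take $q$ to be one of the integers $u$. Otherwise write $\beta=b/q+\lambda$ with $(b,q)=1$, $q\le U$ and $|\lambda|\le1/(qU)$. Any $q$ consecutive integers include $O(1+q\omega)$ of the $u$. Hence $\varrho U\ll U/q+U\omega$, and so $q\ll1/\varrho$. Each $u$ also satisfies $\|q\lambda u\|\le q\omega$ and $|q\lambda u|\le1$. If $\lambda\ne0$, it follows that $\varrho U\ll1+\omega/|\lambda|$, whence $\lambda\ll\omega/(\varrho U)$.
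\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:point}]
By (A2), the sum of $\nu$ over the members of a class $b$ modulo $q$ in an interval of length $U$ is $U\nu_q(b)/q+O(z^2H^\epsilon)$. Partial summation gives the asymptotic formula in \eqref{eq:gmajor}, with an error $O(P^2z^2H^{\epsilon-1})=O(P^{-2})$. The upper bound follows from Lemma \ref{lem:complete} and the estimate $I_J(\be)\ll(1+|\be|)^{-1/k}$ \cite[Theorem 7.3]{vaughan}.

Now suppose that $H$ is large and $|g_J(\al)|\ge H^{-\sigma}$. We show that $\al\in\mathfrak N$ if $\sigma$ is small enough. Below, $Z$ stands for a quantity $H^{O(\sigma)}$ that may change from line to line. By (A2), there is a $D\le z^2$ such that at least $D/Z$ integers $d\in[D,2D)$ satisfy
\[ \Big|\sum_{\substack{h\in HJ\\ d\mid x_0+h}}e(\al\cdot\bv(h))\Big|\ge\frac H{DZ}. \]
Write $h=h_d+dl$, where $|h_d|\le2H$ and $l$ runs over an initial segment of $\mathbb N$. By \eqref{eq:weyl}, there is a $q_d\le Z$ with
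\begin{equation}\label{eq:coef}
\Big\|q_dd^j\sum_{i=j}^k\binom ij\alpha_ih_d^{i-j}\Big\|\le Z(D/H)^j\qquad(1\le j\le k).
\end{equation}
On a set $\mathcal D$ of at least $D/Z$ of these integers $d$, the number $q_d$ takes a single value $q_0$.

We construct, by downward induction on $j$, a positive integer $r\le Z$ with $\|r\alpha_i\|\le ZH^{-i}$ for all $i\ge j$. Suppose that $r$ serves for all $i>j$; when $j=k$ we take $r=1$. Multiplying \eqref{eq:coef} by $r$, we get
\[ \|rq_0\alpha_jd^j\|\le Z(D/H)^j\qquad(d\in\mathcal D). \]
A bound of the same form holds with $d^j$ replaced by any sum of $2^{j-1}$ such powers. By Hua's lemma \cite[Lemma 2.5]{vaughan}, the number of pairs of $2^{j-1}$-tuples from $\mathcal D$ with equal sums of $j$th powers is $O(D^{2^j-j+\epsilon})$. Cauchy's inequality then shows that these sums take at least $D^j/Z$ values, all of size $O(D^j)$. Since $D/H\le H^{-2\eta}$, Lemma \ref{lem:vin} applies when $\sigma$ is small. It gives $q'\le Z$ with $\|q'rq_0\alpha_j\|\le ZH^{-j}$, and we replace $r$ by $q'rq_0$.

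After the step $j=1$ we have $r\le Z$ and $|r\al|_H\le Z$. For small $\sigma$ we have $Z\le P$, so $\al\in\mathfrak N$.
\end{proof}

\subsection{Proof of Proposition \ref{prop:gram}}

We use Vinogradov's mean value theorem with weights, due to Bourgain, Demeter and Guth \cite{bdg} and to Wooley \cite{wooley}: if $F(\al)=\sum_{|m|\le X}b_me(\al\cdot\bv(m))$, then
\begin{equation}\label{eq:vmvt}
\int_{\T^k}|F(\al)|^{2\kappa}\,d\al\ll X^\epsilon\Big(\sum_m|b_m|^2\Big)^\kappa.
\end{equation}

\begin{lemma}\label{lem:dual}
If $\al_1,\dots,\al_R$ are $X$-separated, then for all complex numbers $c_i$,
\[ \frac1X\sum_{|m|\le X}\Big|\sum_ic_ie(\al_i\cdot\bv(m))\Big|^2\ll X^\epsilon R^{1-1/\kappa}\sum_i|c_i|^2. \]
\end{lemma}

\begin{proof}
The polynomial $F$ has degree at most $X^j$ in $\alpha_j$. It is therefore reproduced by convolution with a product of de la Vall\'ee Poussin kernels of these orders, and H\"older's inequality gives $\sum_i|F(\al_i)|^{2\kappa}\ll X^\kappa\int|F|^{2\kappa}$. By \eqref{eq:vmvt} and H\"older's inequality again, $\sum_i|F(\al_i)|^2\ll X^{1+\epsilon}R^{1-1/\kappa}\sum|b_m|^2$. The lemma is the dual of this estimate.
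\end{proof}

To remove the factor $X^\epsilon$, we reproduce a suitable part of $A$ with sums whose length is a power of $R$.

\begin{proof}[Proof of Proposition \ref{prop:gram}]
Fix $\epsilon$, put $\ell=\lceil1/\epsilon\rceil$, and let $c>0$ be small in terms of $k$, $\eta$ and $\ell$. The result is trivial for bounded $R$. When $R\ge H^c$, it follows from (A2) and Lemma \ref{lem:dual} with $X=H$, both used with a smaller $\epsilon$. So assume that $R$ is large and $R<H^c$.

Join $i$ and $j$ by an edge if $|A_{ij}|\ge1/R$, and let $A'$ be the matrix obtained from $A$ by replacing all entries of modulus less than $1/R$ by zero. Every principal submatrix of $A-A'$ has norm at most $1$. A closed walk of length $2\ell$ from $i$ stays in the ball $\mathcal B(i)$ of radius $\ell$ about $i$ in this graph. Hence, with subscripts denoting principal submatrices,
\[ \|A'\|_\op^{2\ell}\le\operatorname{tr}(A')^{2\ell}\le R\max_i\|A'_{\mathcal B(i)}\|_\op^{2\ell}. \]
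It therefore suffices to prove that $\|A_{\mathcal B}\|_\op\ll R^{1-1/\kappa+\epsilon}$ for each such ball $\mathcal B$.

Translate all the points so that the centre of $\mathcal B$ is $\mathbf 0$. By Proposition \ref{prop:point}, the difference of two adjacent points lies in $\mathfrak N$ and has $q(1+|\be|)\ll R^{2k}$. Put $Y=R^{2k\ell+1}$. Then for $i\in\mathcal B$,
\[ \al_i=\br_i+(\be_i)_H,\qquad \br_i\text{ has denominator at most }Y,\qquad|\be_i|\le Y. \]
Since $c$ is small, $Y^2\le P$. So \eqref{eq:gmajor} gives
\begin{equation}\label{eq:entries}
A_{ij}=S(\br_i-\br_j)I(\be_i-\be_j)+O(1/R)\qquad(i,j\in\mathcal B).
\end{equation}

Now put $X=Y^{10}$ and, in the notation of \eqref{eq:shear} and Lemma \ref{lem:complete},
\[ \al_i'=\br_i'+(\be_i)_X,\qquad\nu^\flat(m)=\sum_{q\le Y^2}w_qc_q(m). \]
The points $\al_i'$ are $X$-separated. Indeed, if $\br_i\ne\br_j$, then $\br_i'$ and $\br_j'$ differ by at least $Y^{-2}$ in some coordinate. If $\br_i=\br_j$ and $i\ne j$, then $|\be_i-\be_j|\ge1$. Also, as $|c_q(m)|\le(q,m)$, we have $\nu^\flat(m)\ll X^{\epsilon'}$ for $0<|m|\le X$ and every $\epsilon'>0$. By Lemma \ref{lem:dual}, the Hermitian matrix with entries
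\[ A^\flat_{ij}=\frac1X\sum_{0<|m|\le X}\nu^\flat(m)e\big((\al_i'-\al_j')\cdot\bv(m)\big)\qquad(i,j\in\mathcal B) \]
has norm $O(X^{2\epsilon'}R^{1-1/\kappa})$. This is $O(R^{1-1/\kappa+\epsilon})$ if $\epsilon'$ is small enough.

It remains to compare $A^\flat$ with $A_{\mathcal B}$. The function $e((\br_i'-\br_j')\cdot\bv(m))$ has a period not exceeding $Y^2$, so it has the same mean against $\nu^\flat$ as against $\nu$. Expand $\nu^\flat$ into at most $Y^4$ additive characters with bounded coefficients. The product of each character with that function has a period not exceeding $Y^4$. Partial summation therefore gives
\[ A^\flat_{ij}=\bar\omega_i\omega_j\,S(\br_i-\br_j)I(\be_i-\be_j)+O(Y^9/X),\qquad\omega_i=e(\br_i\cdot\bv(-x_0)). \]
By \eqref{eq:entries}, the matrix $A_{\mathcal B}$ differs from a unitary conjugate of $A^\flat$ by $O(1/R)$ in each entry, and hence by $O(1)$ in norm.
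\end{proof}

\section{The major arcs}\label{sec:major}

Here we complete the proof of Proposition \ref{prop:HK}.

\subsection{A convolution estimate}

We use the following quantitative form of Kneser's inequality (see \cite[\S1]{tao}). If $E,E'\subseteq\T^d$ are measurable, $|\cdot|$ is Haar probability measure, and $0\le t\le\min(|E|,|E'|)$, then
\begin{equation}\label{eq:kneser}
\int_{\T^d}\min(\mathbf 1_E*\mathbf 1_{E'},t)\ge t\min(|E|+|E'|-t,1).
\end{equation}

\begin{lemma}\label{lem:kneser}
Let $d\ge0$ and $0<\eta<1/s$. If $\psi_1,\dots,\psi_s:\T^d\to[0,1]$ are measurable and each has integral at least $1/s+\eta$, then $\psi_1*\dots*\psi_s\ge(\eta/4)^{3s}$ everywhere.
\end{lemma}

\begin{proof}
Put $t=\eta/4$ and $E_i=\{\psi_i\ge t\}$, so that $|E_i|\ge1/s+3t$. Let $F_1=E_1$ and $F_{j+1}=\{\mathbf 1_{F_j}*\mathbf 1_{E_{j+1}}\ge t^2\}$. By \eqref{eq:kneser},
\[ |F_{j+1}|\ge\min(|F_j|+|E_{j+1}|-t,1)-t. \]
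By induction, $|F_j|\ge j/s$ for $j<s$. Hence $\mathbf 1_{F_{s-1}}*\mathbf 1_{E_s}\ge|F_{s-1}|+|E_s|-1\ge t$ everywhere, and the convolution in the lemma is at least $t^st^{2(s-2)}t$.
\end{proof}

\subsection{The structure of $\mathfrak M$}

Suppose that Proposition \ref{prop:HK} fails, and pass to a subsequence on which $\mathcal R\to0$. Fix $\delta>0$. From now on we pass to further subsequences freely, and ``fixed'' means constant along the subsequence.

By \eqref{eq:cover}, we may assume that $\mathfrak M$ is covered by a fixed number $R$ of boxes, with centres $\al_1,\dots,\al_R$. By a diagonal argument, we may also assume that for each $\mathbf m\in\Z^R$ the quantity $|\sum m_i\al_i|_H$ either stays bounded or tends to infinity.

Call a sequence $\al$ \emph{irrational} if $|q\al|_H\to\infty$ for every fixed $q\ge1$. This property is unaffected by adding a fixed rational point. Proposition \ref{prop:point} shows that
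\begin{equation}\label{eq:irr}
g_J(\al)\to0\quad\text{whenever $\al$ is irrational.}
\end{equation}

Let $\Gamma$ be the set of $\mathbf m\in\Z^R$ for which $|q\sum m_i\al_i|_H$ stays bounded for some fixed $q\ge1$. Then $\Gamma$ is a subgroup and $\Z^R/\Gamma$ is torsion-free, so $\Gamma$ has a complement isomorphic to $\Z^d$ for some $d\ge0$. Let $\bth_1,\dots,\bth_d$ be the combinations of the $\al_i$ that correspond to a basis of this complement, and write $\bth(\bn)=\sum n_i\bth_i$. Then $\bth(\bn)$ is irrational for each non-zero $\bn\in\Z^d$. Each $\al_i$ is the sum of some $\bth(\bn)$ and a combination from $\Gamma$. Hence there are fixed $q$ and $L_0$ such that every $\al\in\mathfrak M$ satisfies
\[ |\al-\mathbf a/q-\bth(\bn)|_H\le L_0\quad\text{for some }\mathbf a\in\Z^k,\ \bn\in\Z^d\text{ with all }|n_i|\le L_0. \]

Fix an integer $L\ge(k+d)L_0/\delta$, write $y_+=\max(y,0)$, and put
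\[ w(\al)=\sum_{\mathbf a\bmod q}\ \sum_{\bn\in\Z^d}\ \prod_{i=1}^d\Big(1-\frac{|n_i|}L\Big)_+\prod_{j=1}^k\Big(1-\frac{H^j}L\big\|\alpha_j-a_j/q-\bth(\bn)_j\big\|\Big)_+. \]
By irrationality, the finitely many non-zero summands eventually have disjoint supports. Then $0\le w\le1$ everywhere, and $w\ge1-\delta$ on $\mathfrak M$. From \eqref{eq:minor} we obtain
\begin{equation}\label{eq:smooth}
\mathcal R=\mathcal R_w+O(\delta^{1/2}),\qquad\mathcal R_w=H^\kappa\int_{\T^k}w(\al)f(\al)^se(-\al\cdot\bt)\,d\al.
\end{equation}
The implied constant does not depend on $\delta$, $d$, $q$ or $L$.

\subsection{The lower bound for $\mathcal R_w$}

For $\mathbf u\in\Z^k$, put $\Theta(\mathbf u)=(\bth_1\cdot\mathbf u,\dots,\bth_d\cdot\mathbf u)\in\T^d$. Then
\begin{equation}\label{eq:what}
H^\kappa\int_{\T^k}w(\al)e(\al\cdot\mathbf u)\,d\al=q^k\,\mathbf 1_{\mathbf u\equiv\mathbf 0\ (\mathrm{mod}\ q)}\,\Phi(\Theta(\mathbf u))\,\Psi(\mathbf u_H),
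\end{equation}
where $\Phi$ is the Fej\'er kernel of order $L$ on $\T^d$, and
\[ \Psi(y_1,\dots,y_k)=\prod_{j=1}^kL\Big(\frac{\sin\pi Ly_j}{\pi Ly_j}\Big)^2. \]
Both kernels are non-negative and have integral $1$.

Consider the compact space $\mathcal X=[-1,1]\times\Z/q\Z\times\T^d$. For each integer $|h|\le H$, place the mass $a(h)/H$ at the point
\[ \big(h/H,\ x_0+h\bmod q,\ \Theta(\bv(h))\big), \]
and call the resulting measure $\pi$. Define $\pi^+$ in the same way with masses $\nu(x_0+h)/H$. Let $\lambda$ be the product of Lebesgue measure on $[-1,1]$, the uniform probability measure on $(\Z/q\Z)^\times$, and Haar measure on $\T^d$.

We claim that $\pi^+\to\lambda$ weakly. It suffices to test against the functions $\mathbf 1_J(u)\mathbf 1_{b=b_0}e(\bn\cdot\mathbf y)$. For $\bn=\mathbf 0$, the convergence follows from (A2) and (A3). For $\bn\ne\mathbf 0$, we detect the condition $b=b_0$ with additive characters and apply \eqref{eq:irr}.

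We may assume that $\pi$ converges weakly. Since $\pi\le\pi^+$, its limit has the form $\psi\,d\lambda$ with $0\le\psi\le1$. By (P1), applied to closed intervals, and Lebesgue's differentiation theorem,
\begin{equation}\label{eq:fibre}
\int_{\T^d}\psi(u,b,\mathbf y)\,d\mathbf y\ge\frac1s+\eta
\end{equation}
for every reduced class $b$ and almost every $u\in[-1,1]$.

We may assume also that $x_0$ and $\bt$ are fixed modulo $q$, and that $\Theta(\bt)\to\mathbf y_0$. By \eqref{eq:what} and (P2), $\mathcal R_w$ is the integral against $\pi^{\otimes s}$ of a function that converges uniformly to the continuous function
\[ q^k\,\mathbf 1_{\sum\bv(b_i-x_0)\equiv\bt\ (\mathrm{mod}\ q)}\ \Phi\Big(\sum_i\mathbf y_i-\mathbf y_0\Big)\Psi\Big(\sum_i\bv(u_i)-\bm\zeta\Big) \]
on $\mathcal X^s$. So $\mathcal R_w$ tends to the integral of this function against $(\psi\,d\lambda)^{\otimes s}$. We integrate first over $\mathbf y_1,\dots,\mathbf y_s$, using \eqref{eq:fibre} and Lemma \ref{lem:kneser}. This gives
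\[ \lim\mathcal R_w\ge(\eta/4)^{3s}\,\mathfrak S_q(\bt)\int_{[-1,1]^s}\Psi\Big(\sum_i\bv(u_i)-\bm\zeta\Big)\,du_1\cdots du_s. \]

The map $(u_i)\mapsto\sum\bv(u_i)$ has rank $k$ at the interior point $(\xi_i)$, by Vandermonde's determinant. Hence the image of Lebesgue measure dominates a positive multiple of Lebesgue measure on some cube centred at $\bm\zeta$. The integral of $\Psi$ over a given cube centred at the origin increases with $L$. The last integral is therefore at least some $c_1>0$ that depends only on $k$ and $\xi_1,\dots,\xi_s$.

By (P3) and \eqref{eq:smooth}, we conclude that
\[ 0=\lim\mathcal R\ge(\eta/4)^{3s}c_0c_1-O(\delta^{1/2}). \]
This is false for small $\delta$, and Proposition \ref{prop:HK} follows. \qed

\section{The local conditions}\label{sec:local}

This section contains the proof of Proposition \ref{prop:local}. We use Hua's result on the single congruence \cite[Chapter VIII]{hua} (see also \cite[Lemma 10]{sal}), in $p$-adic form:
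\begin{itemize}
\item[(H)] If $r\ge\min(3k,2^k+1)$ and $y\in r+K(k)\Z_p$, then $y$ is a sum of $r$ $k$th powers of units of $\Z_p$.
\end{itemize}

\begin{lemma}\label{lem:pair}
Let $r\ge9k+2$ and $m,n\in\Z_p$, with $n-r\in K(k)\Z_p$ and $n-m\in K(k-1)\Z_p$. Then there are $r$ units of $\Z_p$ whose sum is $m$ and whose $k$th powers have sum $n$.
\end{lemma}

\begin{proof}
Assigning a unit value $b$ to one variable replaces $(r,m,n)$ by $(r-1,m-b,n-b^k)$ and preserves both congruences. In each of the four cases below we specify a number $r_0\le9k$, which is even when $p=2$. We assign the value $1$ to all but $r_0+2$ variables. The new $m$ is a sum of two units, since for $p=2$ it is even. We assign these two units as well. It remains to find $r_0$ units with sum $0$ and with $k$th powers summing to $n$, given that
\[ n\in r_0+K(k)\Z_p,\qquad n\in K(k-1)\Z_p. \]

\emph{Case 1: $k$ even, $p$ odd.} Take $r_0=6k$. By (H), $n/2$ is a sum of $3k$ terms $u^k$ with $u$ a unit. We use the corresponding pairs $(u,-u)$.

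\emph{Case 2: $k$ even, $p=2$.} Take $r_0=6k+4$, and let $\gamma=\gamma(k,2)=\ord_2(3^k-1)$. The quadruples $(1,-1,1,-1)$ and $(1,1,1,-3)$ have sum $0$. Their $k$th powers sum to $4$ and $4+2^\gamma$ modulo $2^{\gamma+1}$. One of them therefore leaves a remainder $n'\equiv6k\pmod{2^{\gamma+1}}$, and we finish with $3k$ pairs as in Case 1.

\emph{Case 3: $k$ odd, $p$ odd.} Take $r_0=9k$. Among the pairs of units $a,b$ for which $a+b$ is a unit, choose one for which $c=a^k+b^k-(a+b)^k$ has least valuation. Suppose that $p^l\mid c$ with $l\ge1$. Adding $1$ repeatedly, we get $j^k\equiv j\pmod{p^l}$ for $1\le j<p$. The decomposition $p+1=(p-1)+2$ then gives the same for $j=p+1$. The first congruences force $(p-1)\mid(k-1)$, and the last forces $l\le1+\ord_p(k-1)$. Thus $c$ divides $K(k-1)$ in $\Z_p$, and so $n/c\in\Z_p$. Since $p\nmid K(k)$, statement (H) shows that $n/c$ is a sum of $3k$ terms $u^k$ with $u$ a unit. We use the triples $(ua,ub,-u(a+b))$.

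\emph{Case 4: $k$ odd, $p=2$.} Take $r_0=8$. The number $c=3-3^k$ has valuation $\gamma(k-1,2)$, so $n/c\in\Z_2$. Hence $n/c$ is a sum of one or two units, and every unit is a $k$th power. We use one or two quadruples $(u,u,u,-3u)$, adding $(1,-1,1,-1)$ if necessary.
\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:local}]
The function $\mathfrak S_q(\bt)$ is multiplicative in $q$. Let $p>k$. By Weil's bound, a non-constant polynomial of degree at most $k$ has exponential sum $O(\sqrt p)$ over the units modulo $p$. Hence $\mathfrak S_p(\bt)=1+O(p^{k-s/2})$. Solutions with fewer than $k$ distinct coordinates contribute $O(p^{2k-1-s})$. Each of the others is non-singular and lifts to $p^{(l-1)(s-k)}$ solutions modulo $p^l$. Since $s\ge2k+3$, there is a $p_0=p_0(k,s)\ge k$ such that
\begin{equation}\label{eq:largep}
\mathfrak S_{p^l}(\bt)\ge1-p^{-5/4}\qquad(p>p_0,\ l\ge1)
\end{equation}
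for all $x_0$ and $\bt$. Put
\[ W_0=\prod_{p\le p_0}p,\qquad b_i=1+iW_0\quad(1\le i\le k),\qquad V=k!\prod_{i<j\le k}(b_j-b_i),\qquad W=W_0V^2. \]
The prime factors of $W$ are exactly the primes $p\le p_0$.

We have $s-k\ge k^2+1\ge\min(3k,2^k+1)$. So for each $p\le p_0$, statement (H) extends $b_1,\dots,b_k$ to $s$ units of $\Z_p$ whose $k$th powers sum to $n$. If $s\ge10k+2$ and $m\equiv n\pmod{K(k-1)}$, Lemma \ref{lem:pair} lets us prescribe the sum $m$ as well. The Chinese remainder theorem now gives integers $b_{k+1},\dots,b_s$, coprime to $W$, that satisfy the required congruences.

To verify (ii), let $p\le p_0$ and $\nu_0=\ord_pW=1+2\ord_pV$. Replace $b_{k+1},\dots,b_s$ by any $p$-adic integers congruent to them modulo $p^{\nu_0}$. The Jacobian of the system $\sum\bv(b_i-x_0)=\bt$ with respect to the first $k$ variables is $V$. By Hensel's lemma, these $k$ variables can be adjusted within their classes modulo $p$ to give an exact solution. Hence $\mathfrak S_{p^l}(\bt)\ge p^{-s\nu_0}$ for all $l$. Together with \eqref{eq:largep}, this proves (ii).
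\end{proof}

\section{Primes in short intervals}\label{sec:primes}

It remains to check hypothesis \eqref{eq:dens}. Let $\eta\le1/100$, $H\gg\sqrt x$ and $z=H^{2/5}$, and let $\mathcal A$ be the set of primes exceeding $z$. Since $s\ge7$, the bound \eqref{eq:dens} follows for large $x$ from
\begin{equation}\label{eq:primes}
\#\{p\in J:p\equiv b\!\!\pmod q\}\ge\frac{4|J|}{5\phi(q)\log x}.
\end{equation}
Below, $\chi$ is a Dirichlet character to a modulus $q\le Q$, and $\delta_\chi$ is $1$ if $\chi$ is principal and $0$ otherwise. The non-trivial zeros of $L(w,\chi)$ are written $\varrho=\beta+i\gamma$. Implied constants may depend on $Q$.

\begin{lemma}\label{lem:exc}
Fix $Q\ge1$. For all but $O(N^{1-1/(12k)})$ integers $n\le N$, inequality \eqref{eq:primes} holds for all $q\le Q$, all $b$ coprime to $q$, and all intervals $J\subseteq[x-Q\sqrt x,x+Q\sqrt x]$ with $|J|\ge\sqrt x/Q$.
\end{lemma}

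\begin{proof}
Consider $x\in[X,2X]$, and put $\vartheta=X^{-1/2}(\log X)^{-2}$ and $T=X^{11/20}$. For $X/2\le u\le3X$, the explicit formula gives
\[ E_\chi(u):=\sum_{u<m\le u+\vartheta u}\Lambda(m)\chi(m)-\delta_\chi\vartheta u=-\sum_{|\gamma|\le T}\frac{(1+\vartheta)^\varrho-1}\varrho u^\varrho+O\big(XT^{-1}\log^2X\big). \]
The coefficient of $u^\varrho$ is $O(\vartheta)$, and there are $O(\log X)$ zeros in each unit range of $\gamma$. Hence
\[ \int_{X/2}^{3X}|E_\chi(u)|^2\,du\ll\vartheta^2X^3(\log X)^8\Big(\sum_{|\gamma|\le T}X^{2\beta-2}+X^{-1/10}\Big). \]
By Huxley's density theorem \cite{huxley}, the number of these zeros with $\beta\ge\sigma\ge1/2$ is $O(T^{(12/5+\epsilon)(1-\sigma)}(\log T)^{O(1)})$. By \cite{openai}, none has $\beta>7/8$. As $2-\frac{12}5\cdot\frac{11}{20}=\frac{17}{25}$ and $\frac{17}{200}>\frac1{12}$, we get
\begin{equation}\label{eq:ms}
\int_{X/2}^{3X}|E_\chi(u)|^2\,du\ll\vartheta^2X^{3-1/12}.
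\end{equation}

Suppose that \eqref{eq:primes} fails for an interval $J$ as in the lemma. Then $|\sum_{m\in J}\Lambda(m)\chi(m)-\delta_\chi|J||\gg\sqrt X$ for some $\chi$. On the other hand,
\[ \int_JE_\chi(u)\frac{du}u=\vartheta\Big(\sum_{m\in J}\Lambda(m)\chi(m)-\delta_\chi|J|+O(\sqrt X/\log X)\Big). \]
Cauchy's inequality gives $\int_J|E_\chi|^2\gg\vartheta^2X^{5/2}$. By \eqref{eq:ms}, the exceptional $x\in[X,2X]$ lie in $O(X^{5/12})$ intervals of length $\sqrt X$. Each of these accounts for $O(X^{k-1/2})$ integers $n$. Dyadic summation over $X\le N^{1/k}$ completes the proof.
\end{proof}

If the Vinogradov--Korobov zero-free region is used in place of \cite{openai}, the saving $X^{-1/12}$ in \eqref{eq:ms} becomes $\exp(-(\log X)^{3/10})$. This gives the weaker bound for the exceptional sets stated in the introduction.

\begin{proof}[Proof of Theorem \ref{thm:main}]
Part (i) follows from Lemma \ref{lem:exc} and case (a) of Theorem \ref{thm:crit}.

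For (ii), take $Q$ from Theorem \ref{thm:crit} with $\eta=1/100$. Fix a smooth $F:\mathbb R\to[0,1]$, supported in $[0,1]$, with integral $9/10$. Let $H=C\sqrt x\log x$, and let $J=[u,u+h]\subseteq[x-H,x+H]$ with $h\ge H/Q$. The explicit formula gives
\[ \sum_m\Lambda(m)\chi(m)F\Big(\frac{m-u}h\Big)=\frac9{10}\delta_\chi h-\sum_\varrho\int F\Big(\frac{y-u}h\Big)y^{\varrho-1}\,dy+O(\log x). \]
On the Generalized Riemann Hypothesis, integration by parts bounds each integral by $O(hx^{-1/2}(1+|\gamma|h/x)^{-2})$. The sum over zeros is thus $O(\sqrt x\log x)$, with a constant independent of $C$. So \eqref{eq:primes} holds when $C$ is large in terms of $Q$, and Theorem \ref{thm:crit} applies.

Finally, for any $c>0$ the sequence $cn^{1/k}$ is uniformly distributed modulo $1$ along every arithmetic progression. Hence $\rho(n)$ is uniformly distributed as $n$ runs through $\mathcal H_{k,s}$. Lemma \ref{lem:wright} then gives $\theta_{k,s}\ge1/2$.
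\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:sharp}]
Apply Lemma \ref{lem:exc} and case (b) of Theorem \ref{thm:crit}, with a sufficiently small $\eta'$ in place of $\eta$. Take $u=\rho(n)$ if $\rho(n)\ge\eta'$, and $u=1+\rho(n)$ otherwise. This gives both upper bounds. The lower bound is Lemma \ref{lem:wright}. The statement on densities follows from the uniform distribution of $\rho(n)$, on letting $\eta\to0$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:P4}]
Let $H\asymp\sqrt x$ and $z=x^{0.21}$, and let $\mathcal A$ be the set of all integers with no prime factor $p\le z$. For fixed $q$ and $|J|\gg\sqrt x$, the lower-bound linear sieve \cite[Chapter 12]{fi} of level $x^{0.49}=z^{7/3}$ gives
\[ \#\{m\in\mathcal A\cap J:m\equiv b\!\!\pmod q\}\ge\Big(\frac67\log\frac43+o(1)\Big)\frac{|J|}{\phi(q)\log z}. \]
The constant exceeds $0.24$, so \eqref{eq:dens} holds for every large $x$. The elements of $\mathcal A$ near $x$ have at most four prime factors. The theorem now follows from Theorem \ref{thm:crit} and Lemma \ref{lem:wright}, as above.
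\end{proof}

\begin{proof}[Proof of \eqref{eq:uncond}]
For fixed $q$, an interval $J$ near $x$ of length $\gg x^\theta$ contains at least $\alpha|J|/(\phi(q)\log x)$ primes in each reduced class modulo $q$. Here one may take $\alpha=0.99$ if $\theta>11/20$, and $\alpha=0.09$ if $\theta>21/40$. These are results of Baker, Harman and Pintz; see \cite[Theorems 10.3 and 10.8]{harman} and \cite[\S1]{sal}. With $H=x^\theta$, $z=H^{1/2-\eta}$ and $\eta$ small, \eqref{eq:dens} holds as soon as $\alpha\theta s>2$. This is so for $s\ge7$ in the first case and for $s\ge43$ in the second.
\end{proof}

\end{document}
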